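\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb}
\usepackage{cite}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}{\noindent{\bf Proof: }}{~$\Box$\medbreak}

\def\R{\ensuremath{\mathbb{R}}}
\def\O{\ensuremath{\mathcal{O}}}
\newcommand{\best}{\mathrm{best}}
\newcommand{\explore}{\mathrm{explore}}

\begin{document}

\title{Elementary Maintenance of Planar Width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eppstein showed that the width of $n$ points in the plane can be updated
in amortized time $\O(kn^\epsilon)$ after an insertion or deletion that
changes $k$ features of the convex hull. His proof relies on a data
structure for dynamic ray shooting in three dimensions. We give an
elementary proof that instead keeps the hull edges in a single B-tree.
Two linear tests suffice to discard one of any four children of a node,
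so a search enters only three children, however large the degree. The
algorithm is deterministic and uses linear space, and its time bound
holds in the worst case.
\end{abstract}

\section{Introduction}

The {\em width} of a planar point set is the smallest distance between
two parallel lines that enclose it. For a fixed set, it can be read off
the convex hull in linear time \cite{HouTou}. It is harder to maintain
under insertions and deletions, because a single new hull vertex may lie
opposite linearly many edges, any one of which could determine the
width.

Eppstein \cite{Epp} proved that, for every fixed $\epsilon>0$, the exact
width can be maintained in amortized time $\O(kn^\epsilon)$ per update,
where $k$ counts the hull features changed by the update. This gives
amortized time $\O(n^\epsilon)$ for insertions alone or deletions alone.
He reduced the problem to finding, within a range of hull edges, the one
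whose line is nearest to a query point. To answer these queries he
placed a copy of the three-dimensional ray shooting structure of Agarwal
and Matou\v{s}ek \cite{AgaMat} at every node of a weight-balanced tree.
One can now substitute Chan's dynamic lower envelope structure
\cite{Cha10,KapMulRod,Cha20}, which lowers $n^\epsilon$ to a
polylogarithmic factor. Either way, most of the proof lies inside the
cited structure. It needs the existence of shallow cuttings \cite{Mat92},
a deterministic algorithm to construct them \cite{Mat92,ChaTsa}, and an
amortized scheme for rebuilding them under deletions. Chan \cite{Cha03}
also maintains the width under arbitrary updates in amortized time
$\sqrt n\log^{\O(1)}n$, a bound that is independent of $k$ and does not
imply Eppstein's.

In this paper we prove Eppstein's theorem without cuttings, sampling,
derandomization, secondary structures, or amortized rebuilding. The only
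tools we take as given are balanced search trees and the planar convex
hull structure of Overmars and van Leeuwen \cite{OveVL}, both of which
the earlier proof also uses. As by-products, the time bound becomes
worst-case and the space linear. We work on a real RAM with square
roots, and do not assume general position.

We keep Eppstein's reduction, and answer its queries using a fact that a
general three-dimensional structure ignores: the unit normals of the
edges lie on a circle. Because of this, any four groups of edges whose
normals occupy disjoint arcs have a {\em center}, and comparing a query
point to the center identifies a group that can be skipped. This rule
and the resulting search tree are, as far as we know, new. The pair of
crossing chords behind the rule is familiar from weak $\epsilon$-nets
for points in convex position \cite{AloKapNiv}, and pruning by quadrants
recalls the linear programming algorithms of Dyer and Megiddo
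\cite{Dye,Meg84}. We recompute each center by searching the subtrees
below it, as Overmars and van Leeuwen do with their bridges. That
computation is an instance of multidimensional parametric search
\cite{Meg79,NorPloTar,Mat93}, and we prove the case we need in full.

\section{Hull Features}

This section follows \cite{Epp}, with proofs included for completeness.
Let $P$ be the point set. A collinear set has width zero, and we regard
it as having no features. Otherwise its {\em features} are of two kinds.
Each hull edge defines a {\em side}, the halfplane that contains $P$ and
has that edge on its boundary. Each hull vertex defines a {\em corner},
the intersection of the sides of its two edges.

For a halfplane $s$, let $u_s$ be its inward unit normal, and let
$f_s(p)=u_s\cdot p+\gamma_s$ be the signed distance from its boundary to
the point $p$. For a corner $c$ with apex $p_c$, let $I_c$ be the closed
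arc of unit vectors $u$ for which $p_c$ maximizes $u\cdot x$ over
$x\in c$, or equivalently over $x\in P$. Side $s$ and corner $c$ are
{\em compatible} if $u_s\in I_c$. Thus each side $s$ has one or two
compatible corners, at the vertices extreme in direction $u_s$. Define
$$w(c)=\min\{f_s(p_c): s\mbox{ is a side with }u_s\in I_c\},$$
where an empty minimum is $+\infty$.

\begin{lemma}\label{lem:width}
If $P$ is not collinear, its width is $\min_c w(c)$.
\end{lemma}

\begin{proof}
The width is the minimum over unit vectors $u$ of
$B(u)=\max_{p,q\in P}u\cdot(p-q)$. Between two consecutive directions of
the form $\pm u_s$ the maximizing pair is fixed, so $B$ is a positive
sinusoid in the angle of $u$, and hence concave. Since $B(u)=B(-u)$, the
minimum is therefore attained at some $u_s$. Finally, $B(u_s)=f_s(p_c)$
for each corner $c$ compatible with $s$.
\end{proof}

\begin{lemma}[Overmars and van Leeuwen \cite{OveVL}]\label{lem:hull}
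The convex hull of $n$ points in the plane can be maintained in $\O(n)$
space and $\O(\log^2 n)$ worst-case time per insertion or deletion, so
that in $\O(\log n)$ time one can test whether a point is a hull vertex,
find the neighbors of a vertex, or find the vertices extreme in a given
direction.
\end{lemma}

\begin{lemma}\label{lem:changes}
The $k$ features created or destroyed by an update can be listed in time
$\O(\log^2 n+k\log n)$. An insertion creates at most six features.
\end{lemma}

\begin{proof}
Let $q$ be the updated point, and compare the hulls with and without
$q$. If the smaller is degenerate, the larger is degenerate or a
triangle, and the claims are immediate. If $q$ is not a vertex of the
larger hull, nothing changes. Otherwise the hulls differ only between
the two neighbors of $q$, which are joined by two edges in the larger
hull and by a chain in the smaller. So an insertion creates at most two
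sides and three corners. Every interior vertex of the chain accounts for
a changed corner, so the chain has $\O(k)$ edges. We find the neighbors
in the larger hull, walk along the chain in the smaller, and compare the
features on the two paths, undoing and redoing the update when we need
the other hull.
\end{proof}

\section{Finding the Nearest Side}

To evaluate $w(c)$ we must minimize $f_s(p)$ over the sides with normals
in a given arc. In this section the sides may be any halfplanes with
distinct normals, and $p$ may be any point of the plane.

Consider four nonempty groups of sides whose normals lie in four
disjoint arcs of the unit circle, and let $A$ be their union. Pick
points $t_1,t_2,t_3,t_4$ of the circle in cyclic order, one strictly
inside each gap between consecutive groups. The chords $t_1t_3$ and
$t_2t_4$ cross at a point $v$. Their lines meet the circle nowhere else,
so they separate the four groups of normals into four different open
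quadrants. That is, if we put $e_1=t_1-t_3$ and $e_2=t_2-t_4$ and write
$$u_s-v=\alpha_s e_1+\beta_s e_2\qquad(s\in A),$$
then $\alpha_s$ and $\beta_s$ are nonzero, and the four groups
correspond to the four sign patterns of $(\alpha_s,\beta_s)$. Let
$$g_s(p)=f_s(p)-v\cdot p,\qquad g(p)=\min_{s\in A}g_s(p).$$
At each point $p$, the same sides minimize $f_s(p)$ and $g_s(p)$. The
gradient of $g_s$ is $u_s-v$, so the minimum of $g_s(p)$ over any subset
of $A$ that meets all four groups tends to $-\infty$ as $|p|\to\infty$.
In particular $g$ attains its maximum. We call a point $o$ where it does
so a {\em center} of the four groups.

\begin{lemma}\label{lem:discard}
Let $o$ be a center and $p$ any point. Discard the group whose sign
pattern is that of $\bigl(e_1\cdot(p-o),\,e_2\cdot(p-o)\bigr)$, counting
zero as positive. Then one of the other three groups contains a side
that minimizes $f_s(p)$ over $A$.
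\end{lemma}

\begin{proof}
If $p\ne o$, every discarded side $s$ satisfies
$$g_s(p)=g_s(o)+\alpha_s\,e_1\cdot(p-o)+\beta_s\,e_2\cdot(p-o)
>g_s(o)\ge g(o)\ge g(p),$$
so it is not a minimizer. The case $p=o$ follows by continuity, since
$o$ is a limit of other points at which the same group is discarded.
\end{proof}

We next compute a center without looking at all of $A$. A {\em search of
cost $t$} for $A$ is a deterministic procedure that finds a side of $A$
minimizing $f_s(p)$, and that learns about $p$ only through tests of the
form ``is $\ell(p)\ge0$?'' for affine functions $\ell$. We require it to
return some side of $A$ within $t$ steps however its tests are answered.

\begin{lemma}\label{lem:center}
Given $v$, one side from each of the four groups, and a search of cost
$t$ for their union $A$, we can find a center in time $\O(t^{10})$.
\end{lemma}

\begin{proof}
We grow a set $R\subseteq A$, starting from the four given sides. To
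break ties, we compare points $p=(p_1,p_2)$ by the lexicographically
ordered triples
$$G_R(p)=\Bigl(\min_{s\in R}g_s(p),\ p_1,\ p_2\Bigr).$$
Enlarging $R$ can only decrease $G_R$, so always $G_R\ge G_A$. For any
triple $M$, the set of points with $G_R(p)>M$ is convex, being the
intersection over $s\in R$ of the convex sets
$\{p:(g_s(p),p_1,p_2)>M\}$.

Let $F$ be a point, a line, or the plane, and let $\best(F)$ be the
unique point of $F$ that maximizes $G_R$ for the current $R$. It exists
because $R$ meets all four groups. Finding it amounts to finding the
lexicographically largest vertex of the polyhedron
$\{(y,p):p\in F,\ y\le g_s(p)\mbox{ for all }s\in R\}$ in $\R^3$, which
takes time $\O(|R|^4)$ by brute force. Define a recursive procedure as
follows.

\begin{quote}
$\explore(F)$: Run the search. When it tests a function $\ell$, first
call $\explore(F\cap\{\ell=0\})$, unless $\ell$ is constant on $F$. Then
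answer the test according to the sign of $\ell(\best(F))$. When the
search returns a side, add that side to $R$.
\end{quote}

We claim that after $\explore(F)$ finishes, $G_R\le M$ everywhere on
$F$, where $M=\max_F G_A$. We use induction on the dimension of $F$.
Suppose that at the end some $p\in F$ has $G_R(p)>M$. Then this
inequality held throughout the call. We show that every test was
answered correctly for $p$. This is clear when $\ell$ is constant on
$F$, which is always the case if $F$ is a point. Otherwise, consider the
moment when the test is answered, and let $z=\best(F)$. We have
$G_R(z)\ge G_R(p)>M$, so by convexity $G_R>M$ on the whole segment $pz$.
By induction, the recursive call has made $G_R\le M$ on
$F\cap\{\ell=0\}$. Hence $\ell$ has no zero on the segment, and
$\ell(z)$ has the same sign as $\ell(p)$. The search therefore returned
a side attaining $g(p)$. As this side was added to $R$, we end with
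$G_R(p)=G_A(p)\le M$, a contradiction that proves the claim.

After $\explore(\R^2)$, the claim and the inequality $G_R\ge G_A$ show
that the maximizer of $G_A$ also maximizes $G_R$. So it equals
$\best(\R^2)$, which is therefore a center. There are at most $t$ calls
on lines and $t^2$ calls on points, so $|R|=\O(t^2)$. A call on a point
takes time $\O(t)$. The other calls answer $\O(t^2)$ tests in all, each
in time $\O(t^8)$.
\end{proof}

In a tree, the last two lemmas support each other: the centers below a
node give fast searches for its children, and those searches give the
centers at the node.

\begin{lemma}\label{lem:tree}
For any fixed $\epsilon>0$, a set of $m$ sides with distinct normals can
be stored in $\O(m)$ space so that each of the following takes
worst-case time $\O(m^\epsilon)$: inserting a side, deleting a side, and
minimizing $f_s(p)$ over the sides with $u_s\in I$, for a given point
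$p$ and arc $I$.
\end{lemma}

\begin{proof}
Fix an integer $b>3^{10/\epsilon}$. Store the sides, sorted by the
angles of their normals, at the leaves of a B-tree in which internal
nodes have between $b$ and $2b$ children (the root may have as few as
two). Its height is $h\le1+\log_b m$. Each node records its first and
last leaf. Any four children of a node define four groups with normals
in disjoint arcs, and for each such quadruple the node records $e_1$,
$e_2$, and a center. Since $b$ is a constant, this takes constant space
per node.

To search a subtree, begin with all children of its root. While more
than three remain, apply Lemma~\ref{lem:discard} to four of them and
discard one. This does not change the minimum of $f_s(p)$ over the
remaining sides. Then search the surviving children recursively, and
select the best of their answers by testing differences $f_s-f_{s'}$. A
leaf returns its own side. All tests are affine, and at most three
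children of each node are entered whatever the answers, so this is a
search of cost $\O(3^h)$. The sides with normals in $I$ form at most two
intervals of leaves, and hence $\O(h+1)$ complete subtrees. A query
searches each of these, in total time $\O((h+1)3^h)$.

An insertion or deletion, including its splits and merges, affects the
subtrees of only $\O(1)$ nodes per level. The records at all other nodes
remain valid. We recompute the records of the affected nodes from the
bottom up. For each quadruple of children, their first and last leaves
give $v$, $e_1$, $e_2$, and one side of each group, in constant time.
The four subtrees are already up to date, so searching all four and
selecting the best answer is a search of cost $\O(3^h)$ for their union.
Lemma~\ref{lem:center} then gives a center. The update takes time
$\O((h+1)3^{10h})$, which is $\O(m^\epsilon)$ because
$10\log_b3<\epsilon$.
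\end{proof}

\section{Maintaining the Width}

It remains to combine the tree with Eppstein's reduction.

\begin{theorem}\label{thm:main}
For any fixed $\epsilon>0$, the width of a set of $n$ points in the
plane can be maintained deterministically in $\O(n)$ space, so that an
insertion or deletion that changes $k\ge1$ sides and corners takes
worst-case time $\O(kn^\epsilon)$. An update that changes none takes
time $\O(\log^2n)$.
\end{theorem}

\begin{proof}
Keep the hull as in Lemma~\ref{lem:hull}, the sides as in
Lemma~\ref{lem:tree}, and the corners in a balanced search tree ordered
by their apexes. Each corner $c$ stores $w(c)$, and each node of this
last tree stores the least value in its subtree. By
Lemma~\ref{lem:width} the root holds the width. If there are no corners,
the width is zero.

On an update, list the changed features by Lemma~\ref{lem:changes}.
Delete the old ones from their trees, and then insert the new ones. A
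surviving corner $c$ has the same apex and the same arc $I_c$ as before,
so $w(c)$ can change only if $u_s\in I_c$ for some inserted or deleted
side $s$. For each such side there are at most two such corners, and
Lemma~\ref{lem:hull} finds them among the vertices extreme in direction
$u_s$. For these corners and the new ones, at most $2k$ in all, compute
$w(c)$ by querying the tree of sides with $p_c$ and $I_c$. The total
time is $\O(\log^2n+kn^\epsilon)$.
\end{proof}

The algorithm of \cite{Epp} likewise spends $\O(\log^2 n)$ time on hull
maintenance when $k=0$, so Theorem~\ref{thm:main} contains the main
theorem of that paper. Its corollary follows as well.

\begin{corollary}
The width can be maintained in amortized time $\O(n^\epsilon)$ per
update over a sequence of $n$ insertions into an empty set, or of $n$
deletions from an $n$-point set, preprocessing included.
\end{corollary}

\begin{proof}
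By Lemma~\ref{lem:changes}, $n$ insertions create at most $6n$ features,
and so destroy at most $6n$. The values of $k$ thus sum to at most
$12n$. A deletion sequence read backwards is an insertion sequence with
the same values of $k$, and its initial structure can be built by $n$
insertions.
\end{proof}

\section{Conclusions and Open Problems}

The $\O(kn^\epsilon)$ bound for planar width does not require a general
method for dynamic lower envelopes in three dimensions. A B-tree with a
constant amount of extra information per node is enough. We have aimed
for a short proof rather than a fast algorithm: the constants grow
exponentially in $1/\epsilon$, and the amortized bounds obtainable from
shallow cuttings \cite{Cha20} are asymptotically better.

The factor $n^\epsilon$ arises because a search may branch three ways at
each level. Can an equally simple structure avoid this branching, and
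achieve polylogarithmic worst-case time per changed feature? The factor
$k$ arises because we handle changed features one at a time. B-trees can
be split and joined, so whole chains of sides could be moved together.
Is there a similarly cheap way to update the values $w(c)$ of all the
corners opposite such a chain?

\end{document}
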